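\documentclass[a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SR}{\text{\rm Sum-Rate}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}
\title{A Short Proof of the Polar Coding Theorem\\ for the $m$-User MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the theorem of Abbe and Telatar that polar codes achieve the uniform sum rate of every $m$-user binary input multiple access channel (MAC), with block error probability at most $2^{-n^\beta}$ for any $\beta<1/2$. Earlier proofs first classify the extremal MACs produced by polarization. It is shown that this step can be dropped: (i) each linear form of the inputs polarizes, by the single-user argument, and (ii) Parseval's identity then forces a polarized MAC of sum rate $I$ to have at least about $2^I$ reliable linear forms, hence about $I$ independent ones. The proof is self-contained and allows any output alphabet. The description of the extremal MACs by binary matroids is recovered as a consequence.
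\end{abstract}

\section{Introduction}
Ar{\i}kan's transform \cite{ari} turns $n$ copies of a binary input channel into $n$ channels, most of which are nearly perfect or nearly useless. The resulting codes have complexity $O(n\log n)$ and, by \cite{rate}, error probability below $2^{-n^\beta}$ for any $\beta<1/2$ and $n$ large. On a multiple access channel (MAC), each user can apply the transform to its own bits, while the receiver decodes all users together, one index at a time. \c{S}a\c{s}o\u{g}lu, Telatar and Yeh \cite{2mac} proved that this achieves the uniform sum rate for two users (see also \cite[Ch.~6]{sas}), and Abbe and Telatar \cite{at} proved it for any number of users.\footnote{The sum rate can also be reached with single-user polar codes, decoding one whole message after another \cite[App.~A]{2mac}. That scheme has other information sets and another decoder, and does not give the theorem of \cite{at}.}

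The proofs of this theorem known to us have two parts. The easy part shows that a linear form of the inputs which becomes reliable does so very quickly. The hard part classifies the limiting channels, in order to show that there are enough such forms. In \cite{at}, the mutual informations defining the rate region are shown to tend to integers. Reliable linear forms are then extracted from any MAC with a nearly integral region, by an induction resting on a two-user lemma of \cite{2mac}. Nasser \cite{nas1} treats prime alphabets by another induction from the same lemma. One can instead view the MAC as a channel on the group $\F_2^m$ and use multilevel polarization \cite{sp,nt}. The shortest proof of the latter that we know is in \cite{nas2}. It uses compactness of the space of Blackwell measures and continuity of the transform, and determines all measures whose mutual information the transform leaves unchanged. It gives no speed of convergence, so the easy part must still be added.

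In this paper, we replace the hard part by one inequality, Lemma~\ref{count}, whose proof takes three lines. It bounds the sum rate by the logarithm of a weighted count of linear forms. We do not need to know that the rate regions converge, that their limits are integral, or even that the reliable forms make up a subspace.

The tools themselves are known. Linear forms are tracked in \cite{2mac,at}. It is remarked in \cite{at}, with credit to \c{S}a\c{s}o\u{g}lu, that the analysis could start from them, and the recursion linking them to the rate region is written out in \cite{ab}; this is the closest precedent for our approach. Lemmas~\ref{step} and~\ref{speed} below are the single-user arguments of \cite{ari,rate}, with the speed obtained along sample paths as in Tal \cite{tal}, and we prove them in full. The computation in Lemma~\ref{count} is the one behind Vazirani's XOR lemma \cite{gol}, and Fourier coefficients of posteriors have served other purposes in polarization \cite{mt,fou}. What appears to be new is that this computation makes the classification unnecessary.

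Finally, we show that the same lemmas identify the extremal MACs. It follows that the theorem also holds with the exact rule used in \cite{at} to select the indices that carry data.

\section{Polarization Process for MACs}\label{cons}
Let $P$ be a binary input MAC (BMAC) with users $E_m=\{1,\dots,m\}$. Its input $X=(X[1],\dots,X[m])$ is always uniform on $\F_2^m$. Its output $Y$ may take values in any measurable space, since we only use the posterior $p(x|Y)=\pp(X=x|Y)$. Logarithms are in base $2$. For $J\subseteq E_m$, put
$$I[J](P):=I(X[J];Y X[J^c]),\qquad I(P):=I(X;Y).$$
We call $I(P)=I[E_m](P)$ the uniform sum rate.

\begin{definition}
Take independent copies $(X_1,Y_1)$, $(X_2,Y_2)$ of $(X,Y)$, and set $U_1=X_1+X_2$, $U_2=X_2$. This defines two BMACs
$$P^-:U_1\to (Y_1,Y_2),\qquad P^+:U_2\to(Y_1,Y_2,U_1).$$
The polarization process is $P_0=P$, $P_\ell=P_{\ell-1}^{\sigma_\ell}$, where the signs $\sigma_1,\sigma_2,\dots$ are i.i.d.\ uniform on $\{-,+\}$.
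\end{definition}

Throughout, $n=2^\ell$ and $G_n=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes\ell}$. Let $U_1,\dots,U_n$ be i.i.d.\ uniform on $\F_2^m$. Each user $k$ sends $X^n[k]=U^n[k]G_n$ over $n$ independent uses of $P$, and we write
$$P_{(i)}:U_i\to(Y^n,U^{i-1}).$$
Up to a relabeling of outputs, $P_\ell$ is distributed as $P_{(i)}$ with $i$ uniform in $\{1,\dots,n\}$. Indeed, at length $2n$, the matrix $G_n$ maps the first half of $U^{2n}$ to $(X_j+X_{n+j})_{j\le n}$ and the second half to $(X_{n+j})_{j\le n}$. The first $n$ channels are thus the length-$n$ channels of $P^-$, the last $n$ are those of $P^+$, and the claim follows by induction. Since $G_n$ is invertible, the chain rule gives
\begin{equation}\label{chain}
\E\, I(P_\ell)=\frac1n\sum_{i=1}^n I(P_{(i)})=\frac1n I(X^n;Y^n)=I(P).
\end{equation}

\begin{definition}
For $s\in\F_2^m$, let $s\cdot X=\sum_k s[k]X[k]\in\F_2$ and $\pi_s(c|Y)=\pp(s\cdot X=c|Y)$. Put
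\begin{align*}
\theta_s(Y)&:=\pi_s(0|Y)-\pi_s(1|Y)=\sum_x(-1)^{s\cdot x}p(x|Y),\\
z_s(Y)&:=2\sqrt{\pi_s(0|Y)\pi_s(1|Y)}=\sqrt{1-\theta_s(Y)^2}.
\end{align*}
The Bhattacharyya parameter of the linear form $s$ is $Z_s(P):=\E\, z_s(Y)\in[0,1]$. We allow $s=0$, for which $Z_0(P)=0$.
\end{definition}

The most likely value of $s\cdot X$ given $Y$ is wrong with probability
\begin{equation}\label{err}
\E\min\{\pi_s(0|Y),\pi_s(1|Y)\}\le Z_s(P).
\end{equation}

\subsection{Discussion}
Suppose that $Y=AX$ for a binary matrix $A$ of rank $r$. Then $Z_s=0$ for the $2^r$ forms in the row space of $A$, and $Z_s=1$ for the others. The sum rate $r$ is therefore the logarithm of the number of reliable forms. It is achieved by letting $r$ users, whose columns in $A$ are independent, send data while the others send known bits. For a coding theorem we need only one side of this picture: the number of reliable forms should not fall short of $2^{I(P)}$.

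\section{Preliminary Results}
Summary: Section~\ref{sec:count} bounds the sum rate of any BMAC in terms of the parameters $Z_s$. Section~\ref{sec:speed} shows that each $Z_s(P_\ell)$ either tends to $1$ or tends very quickly to $0$. These two facts give the main theorem in Section~\ref{sec:main}.

\subsection{Counting linear forms}\label{sec:count}
\begin{lemma}\label{count}
For every BMAC $P$,
$$2^{I(P)}\le\sum_{s\in\F_2^m}\E\,\theta_s^2\le\sum_{s\in\F_2^m}\bigl(1-Z_s(P)^2\bigr).$$
\end{lemma}
\begin{proof}
We have $I(P)=\E\log\bigl(2^mp(X|Y)\bigr)$. By Jensen's inequality and Parseval's identity,
$$2^{I(P)}\le\E\bigl[2^mp(X|Y)\bigr]=\E\Bigl[2^m\sum_xp(x|Y)^2\Bigr]=\sum_s\E\,\theta_s^2.$$
Moreover, $\E\,\theta_s^2=1-\E\,z_s^2\le1-Z_s(P)^2$.
\end{proof}

\subsection{Polarization of a linear form and convergence speed}\label{sec:speed}
\begin{lemma}\label{step}
For every BMAC $P$ and every $s\in\F_2^m$,
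$$Z_s(P^-)\le2Z_s(P)-Z_s(P)^2,\qquad Z_s(P^+)\le Z_s(P)^2.$$
\end{lemma}
\begin{proof}
The variables $a=z_s(Y_1)$ and $b=z_s(Y_2)$ are independent, lie in $[0,1]$, and have mean $Z_s(P)$.

For $P^-$, the coefficient $\theta_s$ equals $\theta_s(Y_1)\theta_s(Y_2)$, so that $z_s^2$ equals
$$1-(1-a^2)(1-b^2)=(a+b-ab)^2-2ab(1-a)(1-b).$$
Hence $Z_s(P^-)\le\E[a+b-ab]$, which is the first bound.

For $P^+$, let $q(u,c)=\pp(U_1=u,\ s\cdot U_2=c\,|\,Y_1,Y_2)$. Then
$$Z_s(P^+)=2\,\E\sum_u\sqrt{q(u,0)q(u,1)}.$$
For $d\in\F_2$, the sum of $q(u,c)$ over the $u$ with $s\cdot u=d$ is $\pi_s(c+d|Y_1)\pi_s(c|Y_2)$. By Cauchy--Schwarz, these $u$ contribute to the displayed sum at most
$$\sqrt{\pi_s(d|Y_1)\pi_s(0|Y_2)\,\pi_s(1+d|Y_1)\pi_s(1|Y_2)}=ab/4.$$
Adding over the two values of $d$ gives $Z_s(P^+)\le\E[ab]$.
\end{proof}

\begin{lemma}\label{speed}
With probability one, each $s\in\F_2^m$ satisfies one of the following:
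\begin{itemize}
\item[(i)] $Z_s(P_\ell)\to1$;
\item[(ii)] for every $\alpha<1/2$, $Z_s(P_\ell)\le2^{-2^{\alpha\ell}}$ for all large $\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{step}, $\zeta_\ell=Z_s(P_\ell)$ is a supermartingale in $[0,1]$, so it converges a.s. By the strong law of large numbers, the frequency of $+$ among the signs tends a.s.\ to $1/2$. Fix a path on which both hold. Since $\zeta_{\ell+1}\le\zeta_\ell^2$ infinitely often, the limit satisfies $\zeta_\infty\le\zeta_\infty^2$, and so is $0$ or $1$.

Suppose that it is $0$. If some $\zeta_\ell$ vanishes, so do all later ones. Otherwise, $\lambda_\ell=\log\log(1/\zeta_\ell)$ is defined for large $\ell$. A $+$ step raises $\lambda_\ell$ by at least $1$. A $-$ step lowers $\log(1/\zeta_\ell)$ by at most $1$, and as $\log(1/\zeta_\ell)\to\infty$, it lowers $\lambda_\ell$ by at most $o(1)$. Summing over the steps gives $\liminf\lambda_\ell/\ell\ge1/2$, which is (ii).
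\end{proof}

\section{Main result: polar codes for MACs}\label{sec:main}
We now describe the code and prove the theorem. The encoder and decoder are those of \cite{at}. They are specified by a binary matrix $A_i$ with $m$ columns and $r_i$ independent rows, for each index $i$.

Choose a set $B_i\subseteq E_m$ indexing $r_i$ independent columns of $A_i$. The bit $U_i[k]$ carries data if $k\in B_i$. Otherwise it is frozen, that is, drawn uniformly in advance and known to user $k$ and the receiver. User $k$ sends $U^n[k]G_n$, and
$$\SR(n)=\frac1n\sum_{i=1}^n r_i.$$
At stage $i$, the receiver takes its earlier decisions to be $U^{i-1}$ and computes the most likely value of $A_iU_i$ on the channel $P_{(i)}$. It subtracts the contribution of the frozen bits and solves the remaining invertible system for $U_i[B_i]$.

Let $P_e(n)$ be the block error probability, averaged over uniform data and frozen bits. Some fixed choice of frozen bits does at least as well. The first wrong decision, if there is one, is made with the correct $U^{i-1}$. Hence
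\begin{equation}\label{union}
P_e(n)\le\sum_{i=1}^n e_i,
\end{equation}
where $e_i$ is the least error probability in guessing $A_iU_i$ from the output of $P_{(i)}$.

It remains to choose the matrices. Given a threshold $\e_n$, call $s$ \emph{reliable} at index $i$ if $Z_s(P_{(i)})\le\e_n$. Take as rows of $A_i$ a maximal linearly independent set of reliable forms.

\begin{thm}[Abbe and Telatar]\label{main}
Let $P$ be a BMAC with $m\ge1$ users, and let $\beta<1/2$. Choose $\alpha$ with $\max\{\beta,0\}<\alpha<1/2$ and put $\e_n=2^{-n^\alpha}$. Then, for some $n_0$, the codes above satisfy
$$P_e(n)\le2^{-n^\beta}\quad\text{for all } n\ge n_0,$$
and
$$\liminf_{n\to\infty}\SR(n)\ge I[E_m](P).$$
\end{thm}

For fixed $m$, encoding and decoding take $O(n\log n)$ operations. Indeed, a posterior for $P^\pm$ is computed from two posteriors for $P$ in $O(4^m)$ operations, so the recursion of Section~\ref{cons} splits either task into two of half the length at cost $O(n)$.

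\begin{proof}[Proof of Theorem \ref{main}]
Guessing $A_iU_i$ one row at a time and using \eqref{err}, we get $e_i\le m\e_n$. By \eqref{union}, $P_e(n)\le nm\e_n$, which is at most $2^{-n^\beta}$ for large $n$.

For the rate, let $N_\ell$ be the number of $s$ with $Z_s(P_\ell)\le\e_n$, and let
$$\Delta_\ell=\sum_{s:\,Z_s(P_\ell)>\e_n}\bigl(1-Z_s(P_\ell)^2\bigr)\in[0,2^m].$$
By Lemma~\ref{speed}, each term either tends to $0$ or eventually leaves the sum, so $\Delta_\ell\to0$ a.s. Since $s=0$ is reliable, $N_\ell\ge1$, and Lemma~\ref{count} gives
$$2^{I(P_\ell)}\le N_\ell+\Delta_\ell\le N_\ell(1+\Delta_\ell).$$
The forms reliable at index $i$ lie in the row space of $A_i$, so there are at most $2^{r_i}$ of them. Using \eqref{chain}, we obtain
$$\SR(n)\ge\E\log N_\ell\ge I(P)-\E\log(1+\Delta_\ell).$$
The last term tends to $0$ by bounded convergence.
\end{proof}

\section{The extremal MACs}\label{sec:ext}
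In \cite{at}, an index carries data only if its rate region is also nearly integral. We now identify the extremal MACs, and deduce that this extra requirement costs nothing.

By Jensen's inequality, a distribution $\pi$ on $\F_2$ has entropy at most $2\log(\sqrt{\pi(0)}+\sqrt{\pi(1)})$. Thus $H(s\cdot X|Y)\le\E\log(1+z_s)\le2Z_s(P)$, and for any binary matrix $A$,
\begin{equation}\label{ent}
H(AX|Y)\le2\sum_{s\text{ row of }A}Z_s(P).
\end{equation}

\begin{thm}[cf.\ \cite{at}]\label{ext}
With probability one, $V=\{s:Z_s(P_\ell)\to0\}$ is a subspace of $\F_2^m$, and
$$I[J](P_\ell)\to\rank A[J]\quad\text{for all }J\subseteq E_m,$$
where the rows of $A$ are a basis of $V$ and $A[J]$ consists of the columns indexed by $J$. The limit is thus the rank function of a binary matroid.
\end{thm}
\begin{proof}
Fix a path as in Lemma~\ref{speed}, and let $X,Y,\theta_s,Z_s$ refer to $P_\ell$. For $K\subseteq E_m$, let $V_K$ be the set of $s\in V$ supported in $K$, and $d_K$ the dimension of its span. Apply \eqref{ent} to $d_K$ independent elements of $V_K$, and Lemma~\ref{count} to the BMAC $X[K]\to Y$. This gives
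\begin{equation}\label{sand}
\begin{aligned}
d_K-2\sum_{s\in V}Z_s&\le I(X[K];Y)\\
&\le\log\Bigl(|V_K|+\sum_{s\notin V}\E\,\theta_s^2\Bigr).
\end{aligned}
\end{equation}
Both sums tend to $0$, the second because $\E\,\theta_s^2\le1-Z_s^2$. Since $|V_K|\le2^{d_K}$, we must have $|V_K|=2^{d_K}$. So $V_K$ is a subspace and $I(X[K];Y)\to d_K$. By the chain rule,
$$I[J](P_\ell)=I(X;Y)-I(X[J^c];Y)\to\dim V-\dim V_{J^c}.$$
This equals $\rank A[J]$, as $V_{J^c}$ is the kernel of the map $s\mapsto s[J]$ on $V$.
\end{proof}

The rule used in the proof in \cite[Sec.~IV]{at} is the following. Fix $\e\in(0,1/2)$, and let $r_i$ be the integer nearest to $I(P_{(i)})$. The index $i$ is used if every $I[J](P_{(i)})$ is within $\e$ of an integer, and some $r_i\times m$ matrix $A_i$ of rank $r_i$ has $H(A_iU_i|Y^nU^{i-1})<\e_n$. At any other index, all bits are frozen.

\begin{corol}\label{same}
Theorem~\ref{main} also holds with this rule.
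\end{corol}
\begin{proof}
Every distribution $p$ satisfies $1-\max p\le-\log\max p\le H(p)$. Hence
\begin{equation}\label{guess}
e_i\le H(A_iU_i|Y^nU^{i-1}),
\end{equation}
and $P_e(n)\le n\e_n$. Almost surely, $P_\ell$ meets both conditions of the rule for all large $\ell$, with the matrix $A$ of Theorem~\ref{ext}. For the second condition, use \eqref{ent} and Lemma~\ref{speed} with an exponent in $(\alpha,1/2)$. By bounded convergence, the sum rate tends to $\E\dim V=\lim\E\,I(P_\ell)=I(P)$.
\end{proof}

The description preceding that proof in \cite{at} has a variant of this rule, in which closeness to the integers is measured with $\e_n$ and is the only test. The Appendix covers this variant too.

\section{Discussion}
Beyond the single-user argument, the proof of Theorem~\ref{main} uses only Lemma~\ref{count} and the fact that $N$ distinct binary vectors span at least $\log N$ dimensions. Lemma~\ref{count} can be loose for a general MAC, but it is an equality for linear deterministic ones, which is why nothing is lost in the limit. The output alphabet played no role, so the applications in \cite{at} to the Gaussian channel and to inputs of size $2^k$ are unaffected. As in \cite{at}, the result concerns the sum rate; polarization may lose other parts of the uniform rate region, a question studied in \cite{fou}.

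\appendix
Nothing above depends on this appendix. We consider the rule that uses every index $i$ at which all $I[J](P_{(i)})$ are within $\e_n$ of integers. Here $r_i$ is the integer nearest to $I(P_{(i)})$, and $A_i$ is any $r_i\times m$ matrix of rank $r_i$ with $H(A_iU_i|Y^nU^{i-1})\le\gamma(\e_n)$, where
$$\gamma(\e):=m\,2^{m/2+2}\sqrt{\e}.$$
Lemma~\ref{stab} below, an explicit form of \cite[Thm.~6]{at}, shows that such a matrix exists for large $n$. By \eqref{union} and \eqref{guess}, $P_e(n)\le n\gamma(\e_n)\le2^{-n^\beta}$ for large $n$. Lemma~\ref{fast} shows that a.s.\ $P_\ell$ passes the test for all large $\ell$, so the sum rate tends to $I(P)$ as in Corollary~\ref{same}.

\begin{lemma}\label{stab}
Suppose that every $I[J](P)$ is within $\e\le1/8$ of an integer, and let $r$ be the integer nearest to $I(P)$. Then some $r\times m$ matrix $A$ of rank $r$ has $H(AX|Y)\le\gamma(\e)$.
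\end{lemma}
\begin{proof}
Each $I(X[K];Y)=I(P)-I[K^c](P)$ is at most $2\e$ or at least $1-2\e$. Call $K$ \emph{hidden} in the first case; subsets of hidden sets are hidden. Let $F$ be a maximal hidden set. Then $r-\e\le I(P)\le2\e+m-|F|$, so $r\le m-|F|$.

For $k\notin F$, let $C_k$ be a minimal subset of $F\cup\{k\}$ that is not hidden, and $c_k$ its indicator vector. As $C_k\setminus F=\{k\}$, these $m-|F|$ vectors are independent. Any $s\notin\{0,c_k\}$ supported in $C_k$ has hidden support, so Pinsker's inequality gives $\E\,\theta_s^2\le2I(s\cdot X;Y)\le4\e$. Lemma~\ref{count} for $X[C_k]\to Y$ now yields
$$2-4\e\le2^{1-2\e}\le1+(2^m-2)\,4\e+\bigl(1-Z_{c_k}(P)^2\bigr).$$
Thus $Z_{c_k}(P)^2\le2^{m+2}\e$. Take $r$ of the $c_k$ as the rows of $A$ and apply \eqref{ent}.
\end{proof}

\begin{lemma}\label{fast}
In Theorem~\ref{ext}, with probability one, for every $\alpha\in(0,1/2)$, every $J$ and all large $\ell$,
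$$|I[J](P_\ell)-\rank A[J]|<2^{-2^{\alpha\ell}}.$$
\end{lemma}
\begin{proof}
Following an idea of \cite{mt}, consider $T_s(P)=\E|\theta_s|$. We have $T_s(P^-)=T_s(P)^2$. With $q$ as in Lemma~\ref{step}, Fourier inversion of $p(\cdot|Y_1)$ gives
\begin{align*}
q(u,0)-q(u,1)&=\sum_v(-1)^{s\cdot v}p(u+v|Y_1)p(v|Y_2)\\
&=2^{-m}\sum_t(-1)^{t\cdot u}\theta_t(Y_1)\theta_{s+t}(Y_2),
\end{align*}
and therefore
$$T_s(P^+)=\E\sum_u|q(u,0)-q(u,1)|\le\sum_tT_t(P)T_{s+t}(P).$$
Fix a path as in the proof of Lemma~\ref{speed}, and let $\tau_\ell=\max_{s\notin V}T_s(P_\ell)$, or $0$ if $V=\F_2^m$. Then $\tau_\ell\to0$, since $T_s^2\le1-Z_s^2$. If $s\notin V$, one of $t$ and $s+t$ is outside the subspace $V$. So a $+$ step multiplies $\tau_\ell$ by at most $2^m$, while a $-$ step squares it. The second paragraph of the proof of Lemma~\ref{speed} applies with the signs exchanged and a loss of $m$ in place of $1$. It gives $\tau_\ell\le2^{-2^{\alpha'\ell}}$ for any $\alpha'<1/2$ and large $\ell$. As $\theta_s^2\le|\theta_s|$, both sums in \eqref{sand} are eventually at most $2^m2^{-2^{\alpha'\ell}}$. Taking $\alpha'>\alpha$ proves the claim.
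\end{proof}

\end{document}
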